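\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\title{Optimal Random-Order Contention Resolution\\ for Vertex Arrivals in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contention resolution schemes round a fractional solution online while keeping a fixed share of every variable. We study them for matchings when the vertices of a graph arrive in uniformly random order. Fu et al.~\cite{FTWWZ21} showed that the share cannot exceed $(1+e^{-2})/2\approx0.567$. MacRury and Ma~\cite{MM24} attained this bound on bipartite graphs, but obtained only $0.535$ on general graphs, where short odd cycles are an obstacle. We close the gap by giving a $(1+e^{-2})/2$-selectable scheme for \emph{every} graph. The same ratio follows for prophet secretary matching with vertex arrivals.

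Our approach has parallels with the discount-and-residual method of Ehsani et al.~\cite{EHKS18}. We work in continuous time and give every edge its own discount. Edges hold back early in proportion to their fractional value, and the vertices saved in this way pay for the harm done by odd cycles.
\end{abstract}

\section{Introduction}

Suppose $n$ agents join a market one at a time and can be matched in pairs. A newcomer may propose to one agent who is already there. If that agent is still unmatched, we must decide at once whether to form the pair. We know how likely each proposal is, and every agent is involved in at most one proposal in expectation. What share of the proposals can we promise to \emph{every} pair?

This is a \emph{contention resolution} problem. For adversarial arrivals the answer is $1/2$, by a result of Ezra et al.~\cite{EFGT20}. Fu et al.~\cite{FTWWZ21} introduced the random-order version, which we now state.

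\medskip
\noindent\textbf{Vertex-Arrival Contention Resolution Problem (VCR):} \emph{We are given a graph $G=(V,E)$ on $n$ vertices and a fractional matching $x$, that is, $x\ge0$ and $\sum_v x_{uv}\le1$ for all $u$. The vertices arrive in uniformly random order. On arrival, $v$ proposes to at most one earlier vertex, choosing $u$ with probability $x_{uv}$, independently of the other proposals. The scheme immediately and irrevocably decides whether to select $uv$, and the selected edges must form a matching. It is $c$-selectable if every edge $e$ is selected with probability at least $c\,x_e$.}
\medskip

Throughout, let
\[
\gamma=\frac{1+e^{-2}}2\approx0.567 .
\]
Fu et al.\ gave an $8/15$-selectable scheme and proved that no scheme is $c$-selectable on all inputs for any $c>\gamma$. MacRury and Ma~\cite{MM24} attained $\gamma$ on bipartite graphs, and approached it as the length of the shortest odd cycle tends to infinity. They obtained about $0.563$ on triangle-free graphs and $0.535$ on general graphs. To our knowledge these are the best previous bounds, and it was open whether odd cycles really lower the optimal constant. In Section~\ref{sec:general} we show that they do not.

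\begin{restatable}{theorem}{main}\label{thm:main}
For every graph and every fractional matching, there is a $\gamma$-selectable scheme for VCR.
\end{restatable}

\noindent By the upper bound of~\cite{FTWWZ21}, the constant is optimal. The scheme can be made efficient at an arbitrarily small loss.

\begin{restatable}{theorem}{efficient}\label{thm:efficient}
For every $\epsilon>0$, there is a $(\gamma-\epsilon)$-selectable scheme for VCR that runs in time polynomial in $n$ and $1/\epsilon$.
\end{restatable}

Next, consider the application that motivates VCR. In \emph{prophet secretary matching}, the edges have independent nonnegative weights with known distributions and finite means. The vertices arrive in random order, each revealing the weights of its edges to earlier vertices, and we may select one of these edges. The benchmark is the expected weight of a maximum-weight matching. We improve the ratio $0.535$ of~\cite{MM24}.

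\begin{restatable}{theorem}{prophet}\label{thm:prophet}
There is a $\gamma$-approximation algorithm for prophet secretary matching with vertex arrivals in general graphs.
\end{restatable}

\noindent We do not claim that this last ratio is optimal. Theorems~\ref{thm:efficient} and~\ref{thm:prophet} are proved in Section~\ref{sec:applications}.

\subsection{Our Techniques}

We borrow our terminology from a related method that Ehsani, Hajiaghayi, Kesselheim, and Singla~\cite{EHKS18} developed for prophet secretary problems. They replace the random order by independent arrival times in $[0,1]$ and steer the algorithm with a time-dependent \emph{discount}. They measure what is left by a \emph{residual}, and choose the discount so that the unknown residual drops out of the analysis. Their discount acts on prices. Ours acts on the rate at which an edge is selected, and our residual measures how often its endpoints are free.

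One step of their argument fails on general graphs. They need that conditioning on a buyer arriving late can only make an item more available. Now suppose that $u$ and $v$ have a common neighbor $w$. Had $v$ come early, it might have taken $w$ and left $u$ free. So conditioning on $v$ being late can make $u$ \emph{less} available to $v$. This harm is of order $\sum_w x_{uw}x_{vw}$, and it does not shrink with $x_{uv}$.

Our main idea is to make other edges pay for it. The same conditioning also helps each edge $e$, by an amount of order $x_e$, because $e$ does not compete with itself. An edge can therefore fall behind schedule by an amount proportional to $x_e$ and catch up at the end. In the meantime, every vertex $u$ has spare availability of order $\sum_w x_{uw}^2$. Since $2x_{uw}x_{vw}\le x_{uw}^2+x_{vw}^2$, a harmed edge can use this spare availability to get ahead of schedule before the harm occurs.

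Getting ahead uses up availability in turn, and one might fear that the deficit spreads through the graph. It does not. The amount used at $u$ is a weighted count of closed walks through $u$, which is again at most $\sum_w x_{uw}^2$. The accounting is thus local, and the proof reduces to a few inequalities in the single variable $t$.

\subsection{Related Work}

Contention resolution schemes were introduced by Chekuri et al.~\cite{CVZ14}, and their online version by Feldman et al.~\cite{FSZ16}. Random-order schemes were first studied by Adamczyk and W{\l}odarczyk~\cite{AW18} and by Lee and Singla~\cite{LS18}. The latter derive the optimal scheme for a matroid from the method of~\cite{EHKS18}, and MacRury et al.~\cite{MNV26} recently extended this to matchoids. Matchings under random \emph{edge} arrivals are a different problem; see~\cite{MMG23}. The prophet secretary model is due to Esfandiari et al.~\cite{EHLM15}.

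The closest work is that of MacRury and Ma~\cite{MM24}, and we use three of their ingredients. The first is to select edges at an exactly prescribed rate in continuous time, estimating the necessary probabilities by simulation; exact selection in discrete time appears in~\cite{EFGT20}. The second is the schedule $C$ below, which is theirs for bipartite graphs. The third is to compare the runs with and without a vertex along an alternating path, a device that goes back to Karp et al.~\cite{KVV90}. What is new here is the edge-dependent schedule and the accounting that justifies it.

\section{Schedules, Discounts, and Residuals}\label{sec:approach}

In this section we reduce the design of a scheme to one inequality for each edge. Set $x_{uv}=0$ if $uv$ is not an edge. The scheme draws $n$ independent uniform numbers in $[0,1]$ and assigns them, in increasing order, to the arriving vertices. The resulting arrival times $T_v$ are independent and uniform. We may assume that every $v$ draws $F_v\in V\cup\{\bot\}$ in advance, with $\Pr[F_v=u]=x_{uv}$, and proposes to $F_v$ if that vertex came earlier.

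A \emph{rule} is a family of measurable functions $\theta_e\colon[0,1]\to[0,1]$. If $v$ proposes to $u$, an independent coin makes $uv$ \emph{live} with probability $\theta_{uv}(T_v)$, and we call $T_v$ the time of this edge. The scheme selects a live edge whenever both its endpoints are unmatched. For $S\subseteq V$, the \emph{run without $S$} uses the same randomness but ignores the edges that meet $S$. For this run, let
\begin{align*}
g_u^S(t)&=\Pr[u\text{ has arrived and is unmatched at time }t],\\
m_e^S(t)&=\Pr[e\text{ is selected by time }t].
\end{align*}
We omit $S$ when it is empty and write $g_u^v$ for $g_u^{\{v\}}$. Before $v$ arrives, the run agrees with the run without $v$, which is independent of $T_v$, $F_v$, and the coin of $v$. Hence, for $u,v\notin S$,
\begin{equation}\label{eq:ode}
g_u^S(t)=t-\sum_{w\notin S}m_{uw}^S(t),
\qquad
m_{uv}^S(t)=x_{uv}\int_0^t\theta_{uv}\cdot\bigl(g_u^{S\cup\{v\}}+g_v^{S\cup\{u\}}\bigr).
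\end{equation}
The \emph{residual} of $e=uv$ is $r_e=g_u^v+g_v^u$. Thus $e$ is selected at rate $x_e\theta_er_e$.

Our baseline is the schedule
\[
C(t)=t-\frac{1-e^{-2t}}2,
\qquad\text{which satisfies}\qquad
C'=2(t-C),\quad C(0)=0,\quad C(1)=\gamma .
\]

\begin{definition}[Discount]
A \emph{discount} is a family of continuous, piecewise continuously differentiable functions $K_e$, one for each edge with $x_e>0$. We require that $K_e(1)=0$ and that the \emph{target} $C_e=(C-K_e)^+$ is nondecreasing with $C_e(0)=0$.

A rule \emph{respects} the discount if $m_e\le x_eC_e$ for all $e$, and $\theta_e=0$ almost everywhere on $\{t:C_e(t)=0\}$. The discount is \emph{safe} if every rule that respects it has $r_e\ge C_e'$ almost everywhere, for all $e$.
\end{definition}

The following example recovers the bipartite result of~\cite{MM24}.

\begin{example}[Bipartite Graphs]
Take $K_e=0$. A rule that respects this discount has $g_u\ge t-C=C'/2$. In a bipartite graph every path between adjacent vertices $u,v$ has odd length, so Eq.~\eqref{eq:parity} below gives $g_u^v\ge g_u$. Therefore $r_{uv}\ge C'$, and the discount is safe.
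\end{example}

\begin{lemma}\label{lem:safe}
If there is a safe discount, then there is a $\gamma$-selectable scheme.
\end{lemma}

\begin{proof}
We would like to use the rule
\begin{equation}\label{eq:rule}
\theta_e(t)=\frac{C_e'(t)}{\max\{C_e'(t),\,r_e(t)\}},
\end{equation}
with $\theta_e(t)=0$ when $C_e'(t)=0$. This is self-referential, since $r_e$ depends on the rule. Substituting \eqref{eq:rule} into \eqref{eq:ode} gives a finite system of differential equations for the functions $g_u^S$. Its right-hand side is measurable in $t$, continuous in the unknowns, and of at most linear growth. By Carath\'eodory's existence theorem it has a solution on $[0,1]$, and we define $\theta$ from this solution. For fixed $\theta$, the system \eqref{eq:ode} is linear and has a unique solution. So our solution consists of the true probabilities, and \eqref{eq:rule} holds.

Now $\theta_er_e=\min\{C_e',r_e\}$, so the rule respects the discount. Safety gives $\theta_er_e=C_e'$ almost everywhere, and hence $m_e(1)=x_eC_e(1)=\gamma x_e$.
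\end{proof}

\section{Contention Resolution for General Graphs}\label{sec:general}

We restate our main result.

\main*

\subsection{The Discount}

We first measure how much an edge is harmed by odd cycles. The weight of a walk is the product of the $x$-values of its edges. For $u\ne v$, let $W^\ell_{uv}$ be the total weight of the walks of length $\ell$ from $u$ to $v$ whose inner vertices avoid $u$ and $v$. Let $\tau=0.0171$, so that $\tau>\sum_{\ell=4,6,\dots}2/(\ell+1)!$, and put
\[
\Pi_{uv}=W^2_{uv},\qquad
H_{uv}=\frac1\tau\sum_{\substack{4\le\ell\le n\\ \ell\text{ even}}}\frac{2\,W^\ell_{uv}}{(\ell+1)!},\qquad
B_{uv}=0.92\,\Pi_{uv}+0.08\,H_{uv}.
\]
Next we define some functions of time, none of which depends on the graph:
\[
I(t)=\int_0^tC=\frac{t^2-C(t)}2,\qquad
D(t)=I(t)+\frac{t^6}{16},\qquad
\kappa(t)=2\int_t^1(C-D),
\]
\[
\beta(t)=
\begin{cases}
\beta_0\,I(t)& t\le0.41,\\
(1-t)(0.78t-0.23)& t\ge0.41,
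\end{cases}
\]
where $\beta_0\approx2.797$ makes $\beta$ continuous. Our discount is
\begin{equation}\label{eq:discount}
K_e(t)=x_e\,\kappa(t)-B_e\,\beta(t).
\end{equation}
The first term holds an edge back, and the second lets a harmed edge get ahead. In the analysis we also use
\[
s(t)=\frac{t^4}{12},\qquad
\Lambda(t)=\int_0^t\beta,\qquad
J(t)=\int_0^t\min\{C,\kappa\},\qquad
\Gamma(t)=\frac12\bigl(\beta'(t)+2.5\,I(t)\bigr)^+ .
\]
The next claim lists what we need about these functions. It is verified in Appendix~\ref{app:calculus}.

\begin{claim}\label{claim:calculus}
The function $\kappa$ is nonincreasing and $\kappa(1)=\beta(1)=0$. On $(0,1]$, apart from $t=0.41$ where $\beta'$ occurs, we have:
\begin{enumerate}
\item[(a)] $\kappa\ge0.28-2I$,\quad $0\le\beta\le2.9I$,\quad $\beta\le2J+0.9I$,\quad and\quad $C'+\frac12\min\{\beta',0\}>0$;
\item[(b)] $\Gamma+\beta\le\kappa$\quad and\quad $0.54\,\Gamma+\beta/4\le C$;
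\item[(c)] $J\ge0.44I$,\quad $s\le0.386I$,\quad $\Lambda\le0.41I$,\quad and\quad $s+\Lambda\le0.62I$.
\end{enumerate}
\end{claim}

Whenever an edge $e=uv$ is fixed, we write $x=x_e$. Sums over $w$ range over $V\setminus\{u,v\}$, and
\[
a_w=x_{uw},\qquad b_w=x_{vw},\qquad y_w=a_w+b_w .
\]
Note that $y_w\le1$, and that $\sum_wa_w$ and $\sum_wb_w$ are at most $1-x$. Finally, let
\[
\psi(a)=a^2(1-a),\qquad \chi(a)=a\min\{a,0.54\}.
\]
The following claim says that both the harm and the cost of repairing it are controlled by squares at $u$ and $v$.

\begin{claim}\label{claim:walks}
For every edge $e=uv$:
\begin{enumerate}
\item[(a)] $B_e\le(1-x)/2$\quad and\quad $2B_e\le\sum_w\bigl(\chi(a_w)+\chi(b_w)\bigr)$;
\item[(b)] $\sum_w(a_wB_{uw}+b_wB_{vw})\le\psi(x)+\sum_w\bigl(\psi(a_w)+\psi(b_w)\bigr)$;
\item[(c)] $B_{uw}+B_{vw}\le2/3$ for every $w\notin\{u,v\}$;
\item[(d)] $\Pi_e^2\le\frac12\sum_wa_wb_wy_w$.
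\end{enumerate}
\end{claim}

\begin{proof}
(a) Since $a_wb_w\le y_w^2/4\le y_w/4$, we have $\Pi_e\le(1-x)/2$. Moreover, $2ab\le\chi(a)+\chi(b)$ whenever $a+b\le1$. This is clear if $a,b\le0.54$. If $a>0.54$, then $0.54a+b^2-2ab$ is smallest at $b=1-a$, where it equals $3a^2-3.46a+1>0$.

For $\ell\ge4$, write $W^\ell_{uv}=\sum_{w,z}a_wM_{wz}b_z$, where $M_{wz}$ is the weight of the walks of length $\ell-2$ from $w$ to $z$ in $G-\{u,v\}$. The matrix $M$ is symmetric and row $w$ sums to at most $1-y_w$. Using $2a_wb_z\le a_w^2+b_z^2$, we get $2W^\ell_{uv}\le\sum_w(\psi(a_w)+\psi(b_w))$, and the same bound holds for $2H_{uv}$. As $\psi\le\chi$ and $\psi(a)\le a/4$, part (a) follows. This argument also gives $H_{pq}\le1/4$ for all pairs $p\ne q$.

(b) For $\ell\ge2$, let $M$ now count walks of length $\ell-1$ in $G-u$. It is symmetric and row $z$ sums to at most $1-x_{uz}$. Hence
\[
\sum_wa_wW^\ell_{uw}\le\sum_w\sum_{z\ne u}a_wM_{wz}x_{uz}
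\le\frac12\sum_w\psi(a_w)+\frac12\sum_{z\ne u}\psi(x_{uz})
=\sum_w\psi(a_w)+\frac{\psi(x)}2 .
\]
Now $B$ is a nonnegative combination of the $W^\ell$ with total coefficient at most $1$. Adding the same bound at $v$ proves (b).

(c) If $p,q\ge0$ and $p+q\le1$, then $9pq\le(4p+q)(p+q)\le4p+q$. Apply this with $p=x_{wz}$ and $q=x_{uz}+x_{vz}$, and sum over $z\in V$. This gives $\Pi_{uw}+\Pi_{vw}\le(4+2)/9$. Also $H_{uw}+H_{vw}\le1/2$.

(d) By Cauchy--Schwarz over the $w$ with $y_w>0$,
\[
\Pi_e^2\le\Bigl(\sum_wy_w\Bigr)\Bigl(\sum_w\frac{a_w^2b_w^2}{y_w}\Bigr)\le2\sum_w\frac{a_wb_wy_w}4 .\qedhere
\]
\end{proof}

\begin{claim}\label{claim:valid}
Eq.~\eqref{eq:discount} defines a discount, and $C_e(t)=0$ whenever $t^2\le0.28x_e$.
\end{claim}

\begin{proof}
We have $K_e(1)=0$. The derivative of $C-K_e$ is $C'-x\kappa'+B_e\beta'$, which is positive by Claim~\ref{claim:calculus}(a) and $B_e\le1/2$. At the time $t$ with $t^2=0.28x$, the identity $C=t^2-2I$ gives
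\[
C+B_e\beta\;\le\;t^2-2I+1.45(1-x)I\;\le\;t^2-2xI\;=\;x(0.28-2I)\;\le\;x\kappa .
\]
So $C-K_e\le0$ up to that time.
\end{proof}

\subsection{Bounding the Residual}

We show in Lemma~\ref{lem:residual} that the discount is safe. Together with Lemma~\ref{lem:safe}, this proves Theorem~\ref{thm:main}. We need to know the effect of deleting one vertex; the proof of the following lemma is postponed to Section~\ref{sec:conditioning}.

\begin{lemma}\label{lem:conditioning}
For every rule, every edge $uv$, and all distinct vertices $p,q,z$,
\begin{align}
g_u^v(t)&\ge g_u(t)+m_{uv}(t)-\sum_wa_w\int_0^t\bigl(m_{uv}^w+m_{vw}^u\bigr)-\tau t^5H_{uv},\label{eq:free}\\
m_{pq}^z(t)&\le m_{pq}(t)+x_{pq}\Bigl(\int_0^t\bigl(m_{zp}^q+m_{zq}^p\bigr)+\tau t^5\Bigr).\label{eq:flow}
\end{align}
\end{lemma}

From now on, fix a rule that respects the discount \eqref{eq:discount}. Since $\beta\ge0$, every edge $f$ satisfies
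\begin{equation}\label{eq:cap}
m_f\le x_fC_f\le x_f\bigl(C-\min\{C,x_f\kappa\}+B_f\beta\bigr).
\end{equation}
We first extend this bound to runs without one vertex. Put $\varepsilon(a)=\min\{a\,s,\ t^6/33.6\}$.

\begin{claim}\label{claim:flow}
For all distinct vertices $p,q,z$,
\[
\int_0^tm_{pq}^z\le x_{pq}\Bigl(I-x_{pq}J+B_{pq}\Lambda+\varepsilon(x_{zp})+\varepsilon(x_{zq})+\frac{\tau t^6}6\Bigr).
\]
\end{claim}

\begin{proof}
In any run, an edge $f$ must be live to be selected. By Claim~\ref{claim:valid}, it is almost surely not live before time $\sqrt{0.28x_f}$. So for every $S$,
\[
m_f^S(t)\le x_f\,(t^2-0.28x_f)^+\le\min\{x_ft^2,\ t^4/1.12\}.
\]
Integrating twice gives at most $\varepsilon(x_f)$. Now integrate \eqref{eq:flow}, and use \eqref{eq:cap} together with $\min\{C,x_f\kappa\}\ge x_f\min\{C,\kappa\}$.
\end{proof}

\begin{lemma}\label{lem:residual}
Every edge $e$ satisfies $r_e\ge C'-K_e'$ for all $t\in(0,1]\setminus\{0.41\}$. In particular, the discount is safe.
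\end{lemma}

\begin{proof}
Let $e=uv$. Add \eqref{eq:free} to its counterpart for $g_v^u$ and substitute $g_u=t-m_{uv}-\sum_wm_{uw}$, and likewise for $g_v$. The unknown quantity $m_{uv}$ cancels, and we obtain
\begin{equation}\label{eq:three}
r_e\ge2t-S_1-S_2-S_3-2\tau t^5H_e,
\end{equation}
where
\[
S_1=\sum_w(m_{uw}+m_{vw}),\qquad
S_2=\sum_wy_w\int_0^tm_{uv}^w,\qquad
S_3=\sum_w\int_0^t\bigl(a_wm_{vw}^u+b_wm_{uw}^v\bigr).
\]

We begin with $S_1$. Define
\[
R(a)=a\min\{C,a\kappa\}-\psi(a)\beta ,
\]
the net availability that an edge of value $a$ saves at an endpoint. By \eqref{eq:cap} and Claim~\ref{claim:walks}(b),
\[
S_1\le2(1-x)C+x^2(1-x)\beta-\sum_w\bigl(R(a_w)+R(b_w)\bigr).
\]
Claim~\ref{claim:calculus}(b) gives
\[
a^2\kappa-\psi(a)\beta\ge a^2\Gamma
\qquad\text{and}\qquad
aC-\psi(a)\beta\ge a(C-\beta/4)\ge0.54a\Gamma .
\]
Hence $R(a)\ge\chi(a)\Gamma$. By Claim~\ref{claim:walks}(a), the last sum in the bound on $S_1$ is at least $2B_e\Gamma\ge B_e(\beta'+2.5I)$. Therefore
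\begin{equation}\label{eq:S1}
S_1\le2(1-x)C+x^2(1-x)\beta-B_e(\beta'+2.5I).
\end{equation}

For $S_2$ we use Claim~\ref{claim:flow}. We have $\varepsilon(a_w)+\varepsilon(b_w)+\tau t^6/6\le t^6/16$, and $D-xJ\ge0$ because $J\le I$. As $\sum_wy_w\le2(1-x)$,
\begin{equation}\label{eq:S2}
S_2\le2x(1-x)(D-xJ)+2xB_e\Lambda .
\end{equation}

For $S_3$ we use Claim~\ref{claim:flow} again, this time with $\varepsilon(a)\le as$ and Claim~\ref{claim:walks}(c):
\begin{equation}\label{eq:S3}
S_3\le2xs\,\Pi_e+\sum_wa_wb_w\Bigl(2I+\frac23\Lambda+\frac{\tau t^6}3+y_w(s-J)\Bigr).
\end{equation}

Substitute \eqref{eq:S1}--\eqref{eq:S3} into \eqref{eq:three}. Recall that $2(t-C)=C'$, and that $\kappa$ was chosen so that $-K_e'=2x(C-D)+B_e\beta'$. The remaining multiple of $x^2$ is
\[
x^2\bigl(2D+(1-x)(2J-\beta)\bigr)\ge1.1\,Ix^2,
\]
by Claim~\ref{claim:calculus}(a). We get
\[
r_e\ge C'-K_e'+2.5\,IB_e-Z,
\]
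where
\[
Z=2xB_e\Lambda+2xs\,\Pi_e-1.1\,Ix^2+2\tau t^5H_e
+\sum_wa_wb_w\Bigl(2I+\frac23\Lambda+\frac{\tau t^6}3+y_w(s-J)\Bigr).
\]

It remains to show that $Z\le2.5\,IB_e=I(2.3\,\Pi_e+0.2\,H_e)$. Write $\rho=s/I$ and $\lambda=\Lambda/I$. We have $2\tau t^5\le0.411s$, $\tau t^6/3\le0.07s$, and $J\ge0.44I$. By AM--GM and Claim~\ref{claim:walks}(d),
\[
2x(\rho+0.92\lambda)\Pi_e-1.1x^2
\le\frac{(\rho+0.92\lambda)^2}{1.1}\,\Pi_e^2
\le\frac{(\rho+0.92\lambda)^2}{2.2}\sum_wa_wb_wy_w .
\]
Expanding $B_e$ in the first term of $Z$, we therefore have
\[
\frac ZI\le(0.411\rho+0.16\lambda)H_e
+\sum_wa_wb_w\left[2+0.07\rho+\frac23\lambda+y_w\Bigl(\rho-0.44+\frac{(\rho+0.92\lambda)^2}{2.2}\Bigr)\right].
\]
The bracket is affine in $y_w\in[0,1]$, so it suffices to check that
\[
0.411\rho+0.16\lambda\le0.2,\qquad
0.07\rho+\frac23\lambda\le0.3,\qquad
1.07\rho+\frac23\lambda+\frac{(\rho+0.92\lambda)^2}{2.2}\le0.74 .
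\]
By Claim~\ref{claim:calculus}(c), $\rho\le0.386$, $\lambda\le0.41$, and $\rho+\lambda\le0.62$. The three left-hand sides are convex and increasing, so each is largest at one of two corners of this region. At $(\rho,\lambda)=(0.386,0.234)$ they are below $0.197$, $0.184$, and $0.734$. At $(0.21,0.41)$ they are below $0.152$, $0.289$, and $0.655$. This proves $r_e\ge C'-K_e'$.

Finally, $C_e'$ equals $0$ or $C'-K_e'$ almost everywhere, so the discount is safe.
\end{proof}

\subsection{The Effect of Deleting a Vertex}\label{sec:conditioning}

We now supply the postponed proof.

\begin{proof}[Proof of Lemma~\ref{lem:conditioning}]
Fix all randomness and compare the full run with the run without a vertex $z$. Call a vertex \emph{blocked} in a run if it is matched or deleted. Process the live edges in order of time; these times are almost surely distinct.

We claim that the two matchings always differ in a path $z=z_0,z_1,\dots,z_\ell$, possibly with $\ell=0$, with the following properties.
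\begin{itemize}
\item Its edges have increasing times. Those in odd positions belong to the full run, and those in even positions to the other run.
\item The last vertex $z_\ell$ is the only vertex blocked in exactly one run. That run is the full run if and only if $\ell$ is odd.
\end{itemize}
This holds initially with $\ell=0$. Both runs treat a live edge that avoids $z_\ell$ in the same way. A live edge $z_\ell w$ is rejected by the run in which $z_\ell$ is blocked. If the other run selects it, then $z_\ell$ becomes blocked in both runs and $w$ becomes the new last vertex. The claim follows by induction.

For $i\ge1$, the vertex $z_i$ has arrived by the time of $z_{i-1}z_i$. So the next edge is a proposal of $z_{i+1}$, and at time $t$ we have
\[
\max\{T_{z_0},T_{z_1}\}<T_{z_2}<\dots<T_{z_\ell}\le t .
\]
This gives two bounds on the probability that the path at time $t$ begins with a prescribed sequence of distinct vertices $z_0,\dots,z_j$. First, the arrival times follow the required pattern with probability $2t^{j+1}/(j+1)!$, and the $j$ proposals come from different vertices. So the probability is at most
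\begin{equation}\label{eq:long}
\frac{2t^{j+1}}{(j+1)!}\prod_{i=1}^jx_{z_{i-1}z_i}.
\end{equation}
Second, let $j=2$. The full run selects $z_0z_1$ before $z_2$ arrives, so the run without $z_2$ does too, and then $z_2$ proposes to $z_1$. Conditioning on $T_{z_2}$ bounds the probability by
\begin{equation}\label{eq:short}
x_{z_1z_2}\int_0^tm_{z_0z_1}^{z_2}.
\end{equation}

To prove \eqref{eq:free}, take $z=v$. By the claim,
\begin{equation}\label{eq:parity}
g_u^v(t)-g_u(t)=\Pr[z_\ell=u,\ \ell\text{ odd}]-\Pr[z_\ell=u,\ \ell\text{ even}].
\end{equation}
If the full run has selected $uv$, then $z_1=u$, and the path ends there unless it begins with $v,u,w$ for some $w$. By \eqref{eq:short}, the first probability is therefore at least $m_{uv}(t)-\sum_wa_w\int_0^tm_{uv}^w$. In the second probability, the paths $v,w,u$ contribute at most $\sum_wa_w\int_0^tm_{vw}^u$ by \eqref{eq:short}. Longer paths contribute at most $\tau t^5H_{uv}$ by \eqref{eq:long}.

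To prove \eqref{eq:flow}, note that if $pq$ is selected only in the run without $z$, then it occupies an even position $j$ on the path. For $j=2$, the path begins with $z,p,q$ or with $z,q,p$, and we apply \eqref{eq:short}. For $j\ge4$ we apply \eqref{eq:long}. The walks of length $j-1$ that start at $z$ have total weight at most $1$, so these positions together contribute at most $x_{pq}\tau t^5$.
\end{proof}

\section{Efficient Implementation and Prophet Secretary}\label{sec:applications}

\subsection{Estimating the Residual}

The rule \eqref{eq:rule} needs the residuals, which we estimate by simulation as in~\cite{MM24}. Safety only assumes \emph{upper} bounds on the selection probabilities, so it is enough to overestimate the residuals slightly.

\efficient*

\begin{proof}
The numbers $B_e$ can be computed from matrix powers, so the targets $C_e$ are explicit. Let $h=1/\lceil7/\epsilon\rceil$. Before the arrivals begin, we construct the rule on the intervals $[jh,(j+1)h)$, one after another.

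Given the rule up to time $jh$, estimate every $r_e(jh)$ by a number $\hat r_e\ge0$, using simulated runs without either endpoint of $e$. By Hoeffding's inequality, $O(h^{-2}\log(n/h))$ simulations per estimate make all errors at most $h$, over all $e$ and $j$, with probability at least $1-h$. On $[jh,(j+1)h)$, set
\[
\theta_e(t)=\min\Bigl\{1,\ \frac{C_e'(t)}{\hat r_e+3h}\Bigr\}.
\]

Suppose all estimates are accurate. By \eqref{eq:ode}, each $g_u^S$ is $1$-Lipschitz, so on this interval
\[
r_e(t)\le\hat r_e+3h\le r_e(t)+6h .
\]
The first inequality gives $\theta_er_e\le C_e'$, so the rule respects the discount. By Lemma~\ref{lem:residual}, $r_e\ge C_e'$ almost everywhere. The second inequality then gives
\[
\theta_er_e\ge C_e'\cdot\frac{r_e}{r_e+6h}\ge C_e'-6h .
\]
Overall, $e$ is selected with probability at least $(1-h)(\gamma-6h)x_e\ge(\gamma-\epsilon)x_e$.
\end{proof}

\subsection{Prophet Secretary Matching}

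The reduction from weighted matching to contention resolution is due to Ezra et al.~\cite{EFGT20}. We include it for completeness.

\prophet*

\begin{proof}
Let $\omega$ be the vector of edge weights, and let $\OPT(\omega)$ be a maximum-weight matching, with ties broken in a fixed way. Then $x_e=\Pr[e\in\OPT(\omega)]$ is a fractional matching. Put $\mu_e=\E[\omega_e\one_{e\in\OPT(\omega)}]$.

When $v$ arrives, complete its revealed weights to a vector $\hat\omega$ by drawing fresh samples for all other edges. If $\OPT(\hat\omega)$ matches $v$ to an earlier vertex, then $v$ proposes to it. Run the scheme of Theorem~\ref{thm:main} on these proposals.

Condition on the arrival times $T$. Each $\hat\omega$ is distributed as $\omega$, and the vectors of different vertices are independent, because every true weight is used only by the later endpoint of its edge. So the proposals form an instance of VCR.

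Let $e=uv$ with $v$ later and $x_e>0$. Let $\pi_e(T)$ be the probability that $u$ is unmatched when $v$ arrives and that the coin for $e$ succeeds. This event is independent of the vector $\hat\omega$ of $v$. Hence, given $T$, the edge is selected with probability $x_e\pi_e(T)$ and contributes expected weight $\mu_e\pi_e(T)$. Theorem~\ref{thm:main} gives $\E[\pi_e(T)]\ge\gamma$. The algorithm's expected weight is therefore at least $\gamma\sum_e\mu_e$, which is $\gamma$ times the benchmark.
\end{proof}

\appendix

\section{Proof of Claim~\ref{claim:calculus}}\label{app:calculus}

We have the representations
\[
\frac{C(t)}{t^2}=2\int_0^1(1-z)e^{-2tz}\,dz,\qquad
\frac{I(t)}{t^3}=\int_0^1(1-z)^2e^{-2tz}\,dz .
\]
So $C/t^2$ decreases from $1$ to $\gamma$, and $I/t^3$ decreases from $1/3$ to $I(1)$. Also $I/t^2=(1-C/t^2)/2$ increases. In particular, $C-D\ge(0.56-0.22-1/16)t^2\ge0$, so $\kappa$ is nonincreasing.

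Using $\int_0^tI=t^3/6-I/2$, we find
\[
\kappa(t)=\kappa_0-3I(t)+\frac{t^3}3+\frac{t^7}{56},
\qquad
\kappa_0=3I(1)-\frac13-\frac1{56}=0.29730\ldots
\]
On $[0.41,1]$ we have $\beta'=1.01-1.56t$ and $0\le\beta<0.097$. The following values are rounded to five decimals.
\[
\begin{array}{c|ccccc}
t&0.41&0.55&0.6&0.8&1\\\hline
C&0.13022&0.21644&0.25060&0.40095&0.56767\\
I&0.01894&0.04303&0.05470&0.11953&0.21617\\
\kappa&0.26349&0.22394&0.20570&0.11314&0\\
\beta&0.05298&0.08955&0.09520&0.07880&0\\
\Lambda&0.00564&0.01597&0.02061&0.03905&0.04797
\end{array}
\]
We repeatedly use the interpolation bound
\begin{equation}\label{eq:interp}
f\ge\min\{f(p),f(q)\}-\frac{M(q-p)^2}8\quad\text{on }[p,q],
\qquad\text{if }f''\le M\text{ there and }M\ge0 .
\end{equation}

\paragraph{Part (a).}
Since $I\le t^3/3$, we have $\kappa\ge\kappa_0-2I$. The bound $\beta\le2.9I$ holds up to $t=0.41$ because $\beta_0<2.8$. It persists afterwards because $\beta'\le0.3704<2.9\,C(0.41)$.

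For $t\le0.55$ we have $C\le\kappa$, so $J=I$ and $\beta\le2J+0.9I$. For $t\ge0.55$ we have $2J+0.9I\ge2.9\,I(0.55)>0.097>\beta$.

Finally, $\beta'<0$ only for $t>0.64$, where $C'>0.7$ and $\beta'\ge-0.55$.

\paragraph{Part (b) on $(0,0.41)$.}
Here $\beta'=\beta_0C$ and $C+2I=t^2$. Hence
\[
\Gamma+\beta=\frac{\beta_0t^2+2.5I}2<0.26<\kappa(0.41)\le\kappa .
\]
The ratio $I/C$ is increasing and is below $0.15$ at $t=0.41$. So $0.54\,\Gamma+\beta/4\le0.756\,C+1.375\,I\le C$.

\paragraph{Part (b) on $(0.41,1]$.}
We treat both possible values of $\Gamma$. For the value $0$, note first that $\beta/4<0.025<C$. To see that $\beta\le\kappa$, it suffices to show $2(C-D)\ge-\beta'$, since $\beta$ and $\kappa$ vanish at $1$. For $t\le0.6$ the right-hand side is negative. On $[0.6,1]$ it is linear, while $(C-D)''=3e^{-2t}-1-\frac{15}8t^4<0$. The inequality holds at $t=0.6$, and at $t=1$ it reads $0.578\ldots\ge0.55$.

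For the value $(\beta'+2.5I)/2$, let $\Phi=2\kappa-\beta'-2\beta-2.5I$. Then
\[
\Phi(0.41)>0.0032,\qquad\Phi(0.8)>0.0078,\qquad\Phi(1)>0.0095 .
\]
The function $\Phi''=8.5e^{-2t}+1.5t^5+4t-5.38$ is convex. Its values at these three points are below $0.03$, $0.03$, and $1.28$. The error in \eqref{eq:interp} is therefore at most $0.0006$ on $[0.41,0.8]$ and at most $0.0064$ on $[0.8,1]$. So $\Phi>0$, which is the first inequality.

For the second, let $f=C-0.27(\beta'+2.5I)-\beta/4$. Then $f(0.41)>0.004$, and
\[
f'=C'+0.4212-0.675\,C-\beta'/4>0.55+0.42-0.39-0.1>0 .
\]

\paragraph{Part (c).}
We have $s/I\le t/(12\,I(1))\le0.386\,t$.

The ratio $J/I$ is nonincreasing, because $\min\{C,\kappa\}/C$ is. At $t=1$,
\[
J(1)\ge I(0.55)+0.05\,\kappa(0.6)+\int_{0.6}^1\kappa>0.0430+0.0102+0.0438>0.44\,I(1).
\]

For $t\le0.41$, the monotonicity of $I/t^2$ gives $\Lambda\le2.8\,tI/3\le0.383\,I$, and $s\le0.159\,I$. This proves the last two inequalities on this range.

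For $t\ge0.41$, put $f_1=0.41I-\Lambda$ and $f_2=0.62I-s-\Lambda$. We have $f_1(0.41)>0.0021$ and $f_1(0.6)>0.0018$. Between these points $f_1''=0.41\,C'-\beta'\le0.22$, so the error in \eqref{eq:interp} is below $0.001$. For $t\ge0.6$ we have $f_1'=0.41\,C-\beta>0$. Hence $f_1>0$.

At $t=0.41,\ 0.6,\ 0.8,\ 1$, the function $f_2$ exceeds $0.0037,\ 0.0025,\ 0.0009,\ 0.0027$, respectively. Moreover,
\[
f_2''=0.62\,C'+(1.56t-t^2)-1.01\le0.14 .
\]
The error in \eqref{eq:interp} is at most $0.0007$ on each of the three intervals, so $f_2>0$. \qed

\end{document}
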